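# Convexifying a Conic Section and a Nonconvex Quadratic When Aggregation Fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal K$ be a second-order-cone (SOC) representable cone, $\mathcal Q$ the solution set of one homogeneous quadratic inequality, and $H$ an affine hyperplane. Burer and Kılınç-Karzan study when a single aggregated cut gives the closed convex hull of $\mathcal K\cap\mathcal Q\cap H$. Their answer, like the later ones, needs a condition at infinity that can fail when $\mathcal K\cap H$ is a cone or a sheet of a hyperboloid. We remove this condition. For arbitrary data with a strictly feasible point, the closed convex hull of the strictly feasible points is the intersection of a one-parameter family of explicit semidefinite relaxations. For data in general position, the closed convex hull of the whole set is the projection of a set defined by finitely many SOC constraints. An example with a cubic boundary shows that auxiliary variables cannot be avoided.

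**Keywords:** convex hull, nonconvex quadratic programming, second-order-cone programming, semidefinite relaxation, extended formulation.

**Mathematics Subject Classification:** 90C20, 90C22, 90C25, 90C26.

## 1 Introduction

We study the closed convex hull of $\mathcal K\cap\mathcal Q\cap H$, where $\mathcal K$ is given by one SOC inequality, $\mathcal Q$ by one arbitrary homogeneous quadratic inequality, and $H$ is an affine hyperplane. Such sets arise from disjunctions in mixed-integer conic programming and as two-constraint relaxations of nonconvex quadratic programs. Our aim is to describe the hull when combining the two inequalities with constant weights, or *aggregating* them, is not enough.

Yıldıran [15] proved that two aggregations describe the convex hull of two strict quadratic inequalities. Burer and Kılınç-Karzan [4] treat $\mathcal K\cap\mathcal Q\cap H$ by one aggregated SOC cut under five conditions. The fifth concerns directions parallel to $H$. Modaresi and Vielma [9] extend Yıldıran's technique to a conic and a quadratic inequality, and their exactness result also needs a containment assumption. Later work [1, 2, 5] gives sufficient conditions for aggregations of three or more quadratics to yield the hull. When $\mathcal Q$ is a two-term disjunction, Kılınç-Karzan and Yıldız [8] describe the hull on the cone by an infinite family of convex inequalities, and Yıldız and Cornuéjols [16] treat cross-sections. To our knowledge, no exact description is known for a general quadratic on a cone or on a sheet of a hyperboloid.

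A second line of work allows auxiliary variables. Santana and Dey [10] show that the hull of one quadratic equation over a polytope has an SOC formulation. Scheiderer shows the same for semialgebraic curves in $\mathbb R^3$ [12] and, sharpening a semidefinite result of Helton and Nie [7], for compact convex semialgebraic sets with Nash-smooth boundary of strictly positive curvature [13]. These theorems do not cover our sets. Here two quadrics meet in a variety of arbitrary dimension, the hull has segments in its boundary, and curvature can degenerate at infinity.

We make two contributions. Theorem 1 describes the hull exactly by a one-parameter family of semidefinite relaxations. It uses none of the last three conditions of [4], and it covers every nonempty instance satisfying the first four. Theorem 2 shows that the hull has a finite SOC formulation with auxiliary variables whenever the data are in general position. Theorem 2 falls short of the statement one would most like, namely that such a formulation always exists. We leave that question open.

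The relaxations in Theorem 1 use the product of an SOC constraint and a linear constraint, which is due to Sturm and Zhang [14]; see also [3]. The new ingredient is to vary the hyperplane on which the relaxation is normalized. Applying an S-lemma on a separating hyperplane is Yıldıran's idea. For Theorem 2 we use the factorization method of Gouveia, Parrilo and Thomas [6] and Scheiderer's local approach to it [11, 13]. The new step there is an identity, (10) below, that handles the points of degenerate curvature.

Section 2 collects tools. Section 3 states the results, discusses computation, and gives an example. Sections 4 and 5 contain the proofs, and Section 6 lists open questions.

## 2 Cones, Lifts, and Factorable Functions

For a symmetric matrix $A$, write $A(x,y):=x^TAy$, $A(x):=x^TAx$ and $A\bullet X:=\operatorname{trace}(AX)$.

Suppose $A$ has exactly one negative eigenvalue. Then $\{x:A(x)\le0\}=\mathcal F^+\cup\mathcal F^-$, where $\mathcal F^+=-\mathcal F^-$ has the form $\{x:\|G^Tx\|\le g^Tx\}$. We call $\mathcal F^\pm$ the *SOCr cones* of $A$. They meet in $\operatorname{null}(A)$, and their interiors are the two components of $\{x:A(x)<0\}$. If $A(x)=0$ and $Ax\ne0$, then

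$$A(x,w)=0\ \Longrightarrow\ A(w)\ge0,\ \text{ with equality only if } w\in\mathbb Rx+\operatorname{null}(A).\tag{1}$$

**Lemma 1** (Yuan [17]). *If no vector of a subspace makes two given quadratic forms both negative, then some convex combination of the forms is positive semidefinite on that subspace.*

A convex set *has an SOC lift* if it is a linear image of a set defined by finitely many SOC constraints, or equivalently by finitely many $2\times2$ linear matrix inequalities. This property is preserved by finite intersections, sums, convex hulls of finite unions, and closure [11, 1.4–1.6 and 1.9].

Call a function $k$ on a product $U\times V$ *factorable* if it is a finite sum of terms

$$\alpha(u)\,\beta(v)\,\big(g(v)-f(u)\big)^2,$$

where $\alpha,\beta\ge0$ and $f,g$ are arbitrary real functions. Call $k$ *admissible* if it is a finite sum of products of a continuous function of $u$ and a continuous function of $v$. The next two lemmas are elementary forms of arguments in [6] and [11, 13], respectively.

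**Lemma 2.** *Let $\ell_u\in\mathbb R^n$ for $u\in U$, and let $Y\subseteq\mathbb R^n$. If $\ell_u^Ty$ is factorable on $U\times Y$, then $Y$ lies in a convex cone $\mathcal L$ that has an SOC lift and on which every $\ell_u$ is nonnegative.*

*Proof.* The $i$-th term equals $P_i(u)\bullet Q_i(y)$ for the $2\times2$ positive semidefinite matrices $P_i=\alpha\,(-f,1)^T(-f,1)$ and $Q_i=\beta\,(1,g)^T(1,g)$. Let $\mathcal L$ consist of all $y$ for which there are $2\times2$ matrices $Q_i\succeq0$ with $\ell_u^Ty=\sum_iP_i(u)\bullet Q_i$ for every $u$. These equations define a linear subspace, so finitely many of them suffice. ∎

**Lemma 3.**

*(a) If $\mathcal F^+$ is an SOCr cone, then $\ell^Ty$ is factorable on $(\mathcal F^+)^*\times\mathcal F^+$.*

*(b) An admissible function that is positive at $(u_0,v_0)$ is, near that point, a finite sum of products $\alpha(u)\beta(v)$ with $\alpha,\beta\ge0$.*

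*(c) Let $\delta=g(v)-f(u)\in\mathbb R^N$. Let $M$ (symmetric) and $L$ be matrices with admissible entries such that $L\delta=0$ identically. If $M(u_0,v_0)$ is positive definite on the null space of $L(u_0,v_0)$, then $\delta^TM\delta$ is factorable near $(u_0,v_0)$.*

*(d) Let $U,V$ be bounded subsets of Euclidean spaces. If $k$ is factorable near each point of $\operatorname{cl}U\times\operatorname{cl}V$, then it is factorable.*

*Proof.* (a) We can write $\ell^Ty=\alpha\beta(1+f^Tg)$, where $(\alpha,f)$ depends on $\ell$, $(\beta,g)$ depends on $y$, $\alpha,\beta\ge0$, and $\|f\|,\|g\|\le1$. Now use
$$2(1+f^Tg)=\|f+g\|^2+(1-\|f\|^2)+(1-\|g\|^2).$$

(b) Write the function as $f(u)^Tg(v)$. Choose simplices around $f(u_0)$ and $g(v_0)$ so small that their vertices satisfy $f_i^Tg_j>0$, and expand in barycentric coordinates.

(c) After adding a large multiple of $L^TL$ to $M$ and changing coordinates linearly, we may assume $M(u_0,v_0)=I$. Then
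$$\delta^TM\delta=\sum_i\Big(M_{ii}-\tfrac{N-1}{N}\Big)\delta_i^2+\sum_{i<j}\sum_{\pm}\Big(\tfrac1{2N}\pm\tfrac12M_{ij}\Big)(\delta_i\pm\delta_j)^2,$$
and (b) applies to every coefficient.

(d) By the Lebesgue number lemma, $U$ and $V$ have finite partitions such that $k$ is factorable on each product of parts. Multiply by the indicator functions of the parts and add. ∎

We apply (c) to points $v,\tilde v$ solving a polynomial system $P=0$. Then $0=P(\tilde v)-P(v)=L(v,\tilde v)(\tilde v-v)$ for a polynomial matrix $L$, and $L(v_0,v_0)$ is the Jacobian of $P$ at $v_0$. So it suffices to check positive definiteness on the tangent space.

## 3 The Results and Their Computation

### 3.1 The results

Let $A_0,A_1$ be symmetric $n\times n$ matrices, let $h\neq0$, and put $A_t:=(1-t)A_0+tA_1$.

**Condition 1.** *$A_0$ has exactly one negative eigenvalue and is not negative semidefinite.*

Fix one of the SOCr cones $\mathcal F_0^+$ of $A_0$. Define $\mathcal F_1:=\{x:A_1(x)\le0\}$, $H^i:=\{x:h^Tx=i\}$ for $i=0,1$, and
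$$S:=\mathcal F_0^+\cap\mathcal F_1\cap H^1,\qquad S^\circ:=\{x\in S:A_0(x)<0,\ A_1(x)<0\},\qquad C:=\operatorname{cl.conv}(S).$$

We first recall what [4] proves. Besides Condition 1, it assumes:

- (BK2) Some $\bar x\in\mathcal F_0^+$ has $A_0(\bar x)<0$ and $A_1(\bar x)<0$.
- (BK3) $A_0$ is nonsingular, or $A_1$ is definite on $\operatorname{null}(A_0)$.

Put $s:=0$ if $A_0$ is singular and $A_1$ is negative definite on $\operatorname{null}(A_0)$. Otherwise let $s$ be the least $t\in(0,1]$ with $A_t$ singular, or $1$ if there is none. Then $A_s$ has exactly one negative eigenvalue, $\operatorname{null}(A_s)\subseteq\mathcal F_1$, and $\mathcal F_0^+\cap\mathcal F_1$ lies in the SOCr cone $\mathcal F_s^+$ that contains $\bar x$. The next assumption is:

- (BK4) $s=1$, or some $d\in\operatorname{null}(A_s)$ has $A_1(d)<0$.

Under these four conditions [4, Propositions 4–6 and Lemma 3],
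$$\operatorname{conic.hull}(\mathcal F_0^+\cap\mathcal F_1)=\mathcal F_0^+\cap\mathcal F_s^+.\tag{2}$$
The fifth condition is that $s=1$, or $d$ can be chosen in $H^0$, or $\mathcal F_0^+\cap\mathcal F_s^+\cap H^0\subseteq\mathcal F_1$. Under it, [4, Theorem 1] states that $C=\mathcal F_0^+\cap\mathcal F_s^+\cap H^1$.

*Remark.* The last alternative is not sufficient as stated. Take $A_0(x)=x_1^2-x_2^2$ with $x_2\ge0$ on $\mathcal F_0^+$, $A_1(x)=x_3(x_2-x_3)$, and $h^Tx=x_3$. All five conditions hold with $s=0$. Yet $S$ is a triangle, while $\mathcal F_0^+\cap H^1$ is unbounded. The proof of [4, Lemma 7] treats every point of $\mathcal F_0^+\cap\mathcal F_1\cap H^0$ as a recession direction of $S$. We use only the conic statements of [4], which are unaffected.

To pass from $S^\circ$ to $S$ we use a regularity assumption familiar from [2, 5, 9].

**Condition 2.** *$S$ is nonempty and is the closure of $S^\circ$.*

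Our relaxations are built from the convex cone
$$\Sigma:=\{X\succeq0:\ A_0\bullet X\le0,\ A_1\bullet X\le0,\ Xh\in\mathcal F_0^+\},$$
which contains $xx^T$ for every $x\in S$. For $m\in\mathbb R^n$, set
$$\mathcal R(m):=\operatorname{cl}\{Xm:X\in\Sigma\}.$$
The choice $m=h$ gives the standard semidefinite relaxation of $S$. Other choices normalize on the hyperplane $m^Tx=1$ instead.

We need one more direction besides $h$. Let $B_t$ be the restriction of the form $A_t$ to $H^0$. For $m\in\mathbb R^n$, define the closed, possibly empty, interval
$$I(m):=\{t\in[0,1]:A_t\succeq0\text{ on }H^0\cap m^\perp\}.$$
If $B_t\succeq0$ for some $t\in[0,1]$, let $\tau$ be such a $t$. Otherwise let $\tau:=0$. Among the unit vectors $m\in H^0$ with $\tau\in I(m)$, let $m_0$ maximize $\max I(m)$. Such vectors exist because $B_\tau$ has at most one negative eigenvalue, and the maximum is attained by compactness. Finally, let
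$$\mathcal M:=\{m\in\operatorname{span}\{m_0,h\}:\ m\ne0,\ m^Tx\ge0\text{ for all }x\in S^\circ\}.$$
Up to positive scaling, $\mathcal M$ is an arc of a circle.

**Theorem 1.** *Suppose Condition 1 holds and $S^\circ\neq\emptyset$. Then*
$$\operatorname{cl.conv}(S^\circ)=H^1\cap\bigcap_{m\in\mathcal M}\mathcal R(m).\tag{3}$$
*Any point of $S$ outside this set lies in $\operatorname{null}(A_t)$ for some $t\in[0,1]$. Under Condition 2, the set (3) equals $C$. Condition 2 holds whenever $S\neq\emptyset$ and (BK2)–(BK4) hold.*

For a finite description, let $Z:=\{x:A_0(x)=A_1(x)=0\}$.

**Condition 3.**

*(i) For every nonzero $x\in Z$, the vectors $A_0x,A_1x$ are linearly independent. If also $x\in H^0$, then $A_0x,A_1x,h$ are linearly independent.*

*(ii) If $t\in(0,1]$ and $A_t$ has exactly two negative eigenvalues, then $\operatorname{null}(A_t)\cap H^0=\{0\}$.*

Part (i) is a constraint qualification, imposed also at infinity. Section 3.2 shows that Condition 3 holds generically.

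**Theorem 2.** *Under Conditions 1 and 3, $C$ has an SOC lift.*

### 3.2 Computational remarks

Each $\mathcal R(m)$ involves one semidefinite constraint of order $n$, two linear inequalities, and one SOC constraint. Since $\Sigma$ has interior points, conic duality shows that $\ell$ is nonnegative on $\mathcal R(m)$ exactly when
$$\ell m^T+m\ell^T+\lambda_0A_0+\lambda_1A_1-uh^T-hu^T\succeq0$$
for some $\lambda_0,\lambda_1\ge0$ and $u\in(\mathcal F_0^+)^*$. For fixed $\ell$, this condition is linear in $(m,\lambda_0,\lambda_1,u)$. By Proposition 1 below, once $\mathcal M$ is known, a single semidefinite feasibility problem decides whether $\ell$ is nonnegative on $S^\circ$.

The set $\mathcal M$ is determined by two numbers, the infimum and the supremum of $m_0^Tx$ on $S^\circ$. For instance, suppose $\mathcal F_0^+\cap H^1$ is a pointed cone with apex $h=e_n$, $A_1(h)<0$, and no $B_t$ is positive semidefinite. Then, after fixing the sign of $m_0$, the set $\mathcal M$ consists of the nonzero nonnegative combinations of $m_0$ and $h$.

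Condition 3 holds whenever the binary form
$$\det(\alpha A_0+\beta A_1)\cdot\det(\alpha B_0+\beta B_1)$$
has no multiple real root. Indeed, if a singular member of either pencil has a null vector $x\in Z$, its adjugate is a multiple of $xx^T$, so that determinant has a multiple root. A null vector of $A_t$ in $H^0$ gives a common root of the two factors. The discriminant of the product is a nonzero polynomial in the data, as one sees from $A_0=I$, a diagonal $A_1$ with distinct entries, and $h=(1,\dots,1)^T$. Hence Condition 3 fails only on a set of measure zero.

### 3.3 A hull with a cubic boundary

Let $A_0(x)=x_1^2-x_2x_3$, $A_1(x)=x_1x_3+x_2^2-x_4^2$ and $h^Tx=x_4$, so that
$$S=\{x\in\mathbb R^3:\ x_1^2\le x_2x_3,\ \ x_2,x_3\ge0,\ \ x_1x_3+x_2^2\le1\}.$$
The two determinants are $\beta(\alpha^3+\beta^3)/4$ and $-(\alpha^3+\beta^3)/4$. Each has only simple roots, and $A_t$ is nonsingular for $t\in(0,1]$. So Condition 3 holds. Also, (BK2)–(BK4) hold with $s=0$. Every $A_t$ with $t\in(0,1]$ has two negative eigenvalues, so aggregation yields no SOC cut.

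Let $\varphi(z):=(z-z^3)^{1/3}$, which is concave on $[0,1]$. Points of $S$ with $x_1>0$ satisfy $x_2<1$ and $x_1\le\varphi(x_2)$. It follows that, for $0<z<1/\sqrt3$, the inequality
$$x_1\le\varphi(z)+\varphi'(z)(x_2-z)$$
is valid for $S$. It is tight at $(\varphi(z),z,\varphi(z)^2/z)\in S$. Since $S$ contains the nonnegative $x_3$-axis, the vertical ray from this point lies in the boundary of $C$.

The boundary therefore contains a two-dimensional piece of the irreducible cubic surface $x_1^3+x_2^3=x_2$. No finite list of quadratic or SOC inequalities in $x$ describes $C$. In particular, the finite aggregation descriptions of [1, 2, 4, 9, 15] cannot apply, whereas Theorems 1 and 2 both do.

## 4 The Proof of Theorem 1

Call $\ell\in\mathbb R^n$ *valid* if $\ell^Tx\ge0$ on $S^\circ$. The positive multiples of points of $S^\circ$ form an open set, so a nonzero valid vector is positive on $S^\circ$. The main step is Proposition 1, which finds, for each valid $\ell$, a relaxation that implies it.

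### 4.1 The role of $m_0$

**Lemma 4.** *Let $\ell\ne0$ be valid, and let $x\in\operatorname{int}(\mathcal F_0^+)\cap H^1$ satisfy $\ell^Tx=0$. Then $A_b(x)\ge0$ for some $b\in I(\ell)\cap I(m_0)$.*

*Proof.* Since $x\notin S^\circ$, we have $A_0(x)<0\le A_1(x)$. So $A_a(x)=0$ for some $a\in(0,1]$, and $A_t(x)\ge0$ for $t\ge a$.

Suppose some $z\in H^0\cap\ell^\perp$ has $A_a(z)<0$ and $A_1(z)<0$. Choose its sign so that $A_a(x,z)\le0$. Then $A_a(x+\lambda z)<0$ for all $\lambda>0$. If $A_0$ stays negative on this ray, then $x+\lambda z\in S^\circ$ for large $\lambda$. Otherwise $A_1$ is negative at the first zero of $A_0$, and the points just before that zero lie in $S^\circ$. Both cases are impossible, because $\ell$ vanishes on the ray. Lemma 1 now gives $b\in[a,1]\cap I(\ell)$. It remains to arrange $b\in I(m_0)$.

First suppose $B_\tau\succeq0$. If $b\le\tau$, replace $b$ by $\tau$. If $b>\tau$, then the projection $m$ of $\ell$ onto $H^0$ is nonzero and $\tau,b\in I(m)$. The choice of $m_0$ then gives $b\in I(m_0)$.

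Now suppose no $B_t$ is positive semidefinite, so $\tau=0$. Let
$$U_0:=\operatorname{int}(\mathcal F_0^+)\cap H^0,\qquad U_b:=\{z\in H^0:A_b(z)<0,\ \ell^Tz>0\}.$$
These are open convex cones in $H^0$. The form $B_0$ is negative exactly on $\pm U_0$, and $B_b$ is negative exactly on $\pm U_b$. Any $z\in U_0$ with $A_1(z)<0$ is a limit of positive multiples of points of $S^\circ$, so $\ell^Tz\ge0$ and hence $z\in U_b$. By Lemma 1 there is such a point $\bar z$.

We claim that $U_0\cap(-U_b)=\emptyset$. Otherwise, join a point of this intersection to $-\bar z$. The segment lies in $-U_b$ and leaves $U_0$. At the exit point, $A_0=0$ and $A_b<0$, so $A_1<0$. Just before the exit we find a point of $U_0\cap(-U_b)$ with $A_1<0$, contrary to the previous paragraph.

A vector $m\in H^0$ separating $U_0$ from $-U_b$ vanishes nowhere on either set. Hence $0,b\in I(m)$, and so $b\in I(m_0)$. ∎

### 4.2 The equality (3)

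**Proposition 1.** *For every valid $\ell\ne0$ there is $m\in\mathcal M$ such that $\ell$ is nonnegative on $\mathcal R(m)$.*

*Proof.* Let $\Sigma^\circ$ consist of the matrices $X\succ0$ with $A_0\bullet X<0$, $A_1\bullet X<0$ and $Xh\in\operatorname{int}(\mathcal F_0^+)$. It contains $xx^T+\epsilon I$ for $x\in S^\circ$ and small $\epsilon>0$, so it is dense in $\Sigma$.

Suppose some $X\in\Sigma^\circ$ satisfies $\ell^TXh=\ell^TXm_0=0$. Then $x:=Xh/(h^TXh)$ is as in Lemma 4. The Schur complement $W:=X-(h^TXh)xx^T$ is positive semidefinite with range $H^0$. Put $w:=W\ell$. Then $w\in H^0\cap m_0^\perp$, and $\ell^Tw>0$ because $\ell$ is not a multiple of $h$. A second Schur complement gives
$$X=(h^TXh)\,xx^T+\frac{ww^T}{\ell^Tw}+W',\qquad W'\succeq0,\qquad \operatorname{range}(W')\subseteq H^0\cap\ell^\perp.$$
With $b$ from Lemma 4, each of the three terms has nonnegative inner product with $A_b$. This contradicts $A_b\bullet X<0$.

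So the convex cone $\{(\ell^TXm_0,\ell^TXh):X\in\Sigma^\circ\}\subseteq\mathbb R^2$ misses the origin and lies in a closed halfplane through it. Thus some nonzero $m\in\operatorname{span}\{m_0,h\}$ satisfies $\ell^TXm\ge0$ on $\Sigma$. Taking $X=xx^T$ with $x\in S^\circ$ shows that $m\in\mathcal M$. ∎

If $x\in S^\circ$ and $m\in\mathcal M$, then $X=xx^T/(m^Tx)$ lies in $\Sigma$ and $Xm=x$. This gives "$\subseteq$" in (3). Conversely, a point of $H^1$ outside $\operatorname{cl.conv}(S^\circ)$ violates some valid $\ell$, and Proposition 1 excludes it from some $\mathcal R(m)$. This proves (3).

### 4.3 From $S^\circ$ to $S$

The following lemma completes the proof of Theorem 1.

**Lemma 5.** *A point $x\in S$ lies in $\operatorname{cl}(S^\circ)$ if (a) $A_tx\ne0$ for all $t\in[0,1]$, or if (b) (BK2)–(BK4) hold.*

*Proof.* It suffices to approximate $x$ by points of $\operatorname{int}(\mathcal F_0^+)$ at which $A_1<0$, since these can be rescaled into $H^1$.

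(a) The segment from $A_0x$ to $A_1x$ misses the origin, so some $w$ has $A_0(x,w)<0$ and $A_1(x,w)<0$. Since $x\notin\mathcal F_0^-$, the points $x+\epsilon w$ will do.

(b) The point $x_\epsilon:=x+\epsilon\bar x$ is interior to both $\mathcal F_0^+$ and $\mathcal F_s^+$. If $A_1(x_\epsilon)<0$, use it. Otherwise $s<1$ and $0\le A_1(x_\epsilon)=O(\epsilon)$. Choose the sign of $d$ so that $A_1(x_\epsilon,d)\le0$. Along $x_\epsilon+\lambda d$, the form $A_s$ is a negative constant, while $A_1$ decreases strictly and vanishes at some $\lambda=O(\sqrt\epsilon)$. Up to that point $A_s<0\le A_1$, so $A_0<0$. The points just beyond it will do. ∎

## 5 The Proof of Theorem 2

Assume Conditions 1 and 3, and assume $n\ge3$, since for $n=2$ the set $C$ is an interval. We first reduce to a cone with a feasible apex. We then identify the extreme rays and the valid inequalities, and show that their pairing is factorable (Proposition 2).

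### 5.1 Reduction to a cone with a feasible apex

If $A_1$ has at most one negative eigenvalue, then $\mathcal F_1$ is a subspace or a union of two SOCr cones, and we are done. So suppose it has at least two.

Then $S=\operatorname{cl}(S^\circ)$. By Lemma 5(a), we need only consider $x\in S$ with $A_tx=0$. Such an $x$ is not in $Z$, by Condition 3(i). So either $t=0$ and $A_1(x)<0$, or $t=1$ and $A_0(x)<0$. In the first case perturb $x$ by a vector of $\operatorname{int}(\mathcal F_0^+)$, and in the second by a vector on which $A_1$ is negative.

We may thus assume $S^\circ\ne\emptyset$. Let $\hat s<1$ be the largest $t\in[0,1]$ for which $A_t$ has exactly one negative eigenvalue. Then $C$ is the closed convex hull of the sets $S\cap\mathcal G$, where $\mathcal G$ runs over those SOCr cones of $A_{\hat s}$ that meet $S^\circ$. For each such $\mathcal G$,
$$\operatorname{conv}(S\cap\mathcal G)=\mathcal F_0^+\cap\operatorname{conv}(\mathcal G\cap\mathcal F_1\cap H^1).\tag{4}$$

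To see this, note that only "$\supseteq$" with $\hat s>0$ needs proof. Let $x\in\mathcal F_0^+$ be a convex combination of points $x_i\in\mathcal G\cap\mathcal F_1\cap H^1$. We may assume $A_1(x)>0$. Let $x_i'$ be the first zero of $A_1$ on the segment from $x$ to $x_i$. Before $x_i'$ we have $A_{\hat s}\le0<A_1$, hence $A_0<0$. Therefore $x_i'\in S\cap\mathcal G$, and $x$ is a convex combination of the $x_i'$.

The two convex sets on the right of (4) share a relative interior point, so (4) remains true for closed convex hulls. We may therefore replace $(A_0,\mathcal F_0^+)$ by $(A_{\hat s},\mathcal G)$. Condition 3 is preserved, and now
$$A_t\text{ has at least two negative eigenvalues for every }t\in(0,1].\tag{5}$$

If $A_0$ were nonsingular, or if $A_1$ were positive definite on $\operatorname{null}(A_0)$, then for small $t>0$ the form $A_t$ would be positive definite on the span of the eigenvectors of $A_0$ with nonnegative eigenvalues. This contradicts (5). By Condition 3(i), $A_1$ has no nontrivial zero on $\operatorname{null}(A_0)$. So this null space is nontrivial and $A_1$ is negative definite on it.

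If the null space contains a nonzero $d\in H^0$, then each point of $\mathcal F_0^+\cap H^1$ lies on a segment parallel to $d$ with endpoints in $S$. Then $C=\mathcal F_0^+\cap H^1$. The remaining case is
$$\operatorname{null}(A_0)=\mathbb Rd,\qquad h^Td=1,\qquad A_1(d)<0.$$
Here Condition 1 holds again, as does $S=\operatorname{cl}(S^\circ)$. The cone $\mathcal K_0:=\mathcal F_0^+\cap H^0$ is pointed. By (5) and interlacing, no $B_t$ with $t\in[0,1]$ is positive semidefinite, so $\tau=0$.

### 5.2 Extreme rays and valid inequalities

Let $\mathcal P:=\mathcal K_0+\mathbb R_+d$, $\hat S:=\mathcal P\cap\mathcal F_1$ and $\hat C:=\operatorname{conic.hull}(\hat S)$. The cone $\hat C$ is closed and pointed.

Every nonzero $x\in\hat S\cap H^0$ is a limit of points of $\hat S\setminus H^0$. If $A_1(x)<0$, add $\epsilon d$. If $x\in Z$, use Condition 3(i). If $A_1(x)=0>A_0(x)$, first perturb $x$ within $H^0$ to make $A_1$ negative, which is possible because $B_1\not\succeq0$. Consequently $C=\hat C\cap H^1$, and valid vectors are nonnegative on $\hat C$.

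The pair $(B_0,B_1)$ satisfies Condition 1, (BK2) and (BK3) on $H^0$. It also satisfies (BK4). Indeed, if its value of $s$ is below $1$, a null vector of $B_s$ lies in $\mathcal F_1$, and it is not in $Z$ by Condition 3(i). So (2) gives an SOCr cone $\mathcal K_1$ in $H^0$ with
$$\mathcal D:=\operatorname{conic.hull}(\hat S\cap H^0)=\mathcal K_0\cap\mathcal K_1.$$
This intersection has interior points in $H^0$, so $\mathcal D^*=\mathcal K_0^*+\mathcal K_1^*$ there.

Put $\pi x:=x-(h^Tx)d$. Fix a vector $e$ with $e^Td=0$ that is positive on $\mathcal K_0\setminus\{0\}$, and define
$$Y:=\{x\in Z\cap\mathcal P:\ e^Tx=1,\ h^Tx>0,\ A_1(\pi x)>0\},$$
$$\Omega:=\{(x,t)\in Y\times(0,1]:\ -A_tx\text{ is valid}\}.$$
For $x\in\operatorname{cl}Y$, the number $h^Tx$ is the larger root of the concave quadratic $r\mapsto A_1(\pi x+rd)$. Hence $Y$ is bounded and $\pi$ is injective on $\operatorname{cl}Y$. Also, $A_1(x,d)<0$ whenever $x\in\operatorname{cl}Y$ and $h^Tx>0$, because the other root is nonpositive.

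**Lemma 6.** *We have $\hat C=\mathbb R_+d+\mathcal D+\operatorname{conic.hull}(Y)$ and*
$$\hat C=\{y\in\mathcal P:\ A_t(x,y)\le0\text{ for all }(x,t)\in\Omega\}.$$

*Proof.* Let $x\in\hat S$ span an extreme ray of $\hat C$, with $h^Tx>0$ and $x\notin\mathbb Rd$. If $A_1(x)<0$, then $x\pm\epsilon d\in\hat S$. If $A_1(x)=0>A_0(x)$, then (5) provides $w$ with $A_1(x,w)=0$ and $A_1(w)<0$, so $x\pm\epsilon w\in\hat S$. If $A_1(\pi x)\le0$, then $x=\pi x+(h^Tx)d$ is a sum of two points of $\hat S$. Each case contradicts extremality. So $x$ is a positive multiple of a point of $Y$, which proves the first equality.

Now let $y\in\mathcal P\setminus\hat C$. Choose $\ell$ positive on $\hat C\setminus\{0\}$ with $\ell^Ty<0$, and subtract from it the largest multiple of $h$ that preserves validity. The new $\ell$ is still negative at $y$, and it vanishes on an extreme ray of $\hat C$ outside $H^0$. This ray is not $\mathbb R_+d$: since $d+\epsilon z\in\hat S$ for $z\in\mathcal K_0$ and small $\epsilon$, that would make $\ell$ nonnegative on $\mathcal P$. So $\ell^Tx=0$ for some $x\in Y$.

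The Karush–Kuhn–Tucker (KKT) conditions at $x$ give $\ell=-cA_tx$ with $c>0$ and $t\in[0,1]$. Finally $t>0$, because $-A_0x$ is nonnegative on $\mathcal P$. ∎

**Proposition 2.** *The function $-A_t(x,y)$ of $(x,t)\in\Omega$ and $y\in Y$ is factorable.*

Theorem 2 follows from this proposition. With $\mathcal L$ from Lemma 2, Lemma 6 gives
$$\hat C=\mathbb R_+d+\mathcal D+(\mathcal L\cap\mathcal P),$$
and each summand has an SOC lift.

### 5.3 Curvature

For $x\in\operatorname{cl}Y$, let
$$T_x:=\{w:A_0(x,w)=A_1(x,w)=e^Tw=0\}.$$
This is the tangent space at $x$ of the manifold $Z\cap\{y:e^Ty=1\}$. By (1), $A_0$ is positive on $T_x\setminus\mathbb Rd$.

**Lemma 7.** *Let $(x,t)\in\operatorname{cl}\Omega$.*

*(a) $B_t$ has exactly one negative eigenvalue, and $A_t$ is nonsingular if $t>0$.*

*(b) If $h^Tx>0$, then $A_t$ is positive definite on $T_x$.*

*(c) If $h^Tx=0$, then $A_t$ is positive semidefinite on $T_x$ and positive definite on $T_x\cap H^0$.*

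*Proof.* The vector $\ell:=-A_tx$ is valid. Suppose first that $t>0$ and $h^Tx>0$. Since $\ell$ and $A_0x$ are independent, some $w\in H^0\cap\ell^\perp$ has $A_0(x,w)<0$. For $0\le t'<t$ and small $\epsilon>0$,
$$A_{t'}(x+\epsilon w)=2\epsilon(1-t'/t)A_0(x,w)+O(\epsilon^2)<0.$$
Lemma 4, applied to a multiple of $x+\epsilon w$, thus gives a point of $I(\ell)\cap I(m_0)$ larger than $t'$. Letting $t'\to t$, we obtain $b\in I(\ell)\cap I(m_0)$ with $b\ge t$. In fact $b>t$, since otherwise $A_t\succeq0$ on $\ell^\perp=\mathbb Rx+(H^0\cap\ell^\perp)$, contrary to (5).

(a) As $0\in I(m_0)$, the argument above gives $t\in I(m_0)$ on $\Omega$, and hence on its closure. So $B_t$ has exactly one negative eigenvalue, and for $t>0$ the matrix $A_t$ has exactly two. A null vector of $A_t$ cannot lie in $H^0$, by Condition 3(ii). Nor can it lie outside $H^0$, since $A_t$ and $B_t$ would then have equally many negative eigenvalues.

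(b) Here $d\notin T_x$, so $A_0$ is positive definite on $T_x$. This settles $t=0$. For $t>0$, each $w\in T_x$ differs by a multiple of $x$ from some $z\in H^0\cap\ell^\perp$, so $A_b(w)=A_b(z)\ge0$. Now use $0<t<b$.

(c) By Condition 3(i), $h$ does not vanish on $T_x$. For $y\in Z$ near $x$ with $h^Ty\ge0$, we have $A_t(y-x)=2\ell^Ty\ge0$. So $A_t$ is nonnegative on a halfspace of $T_x$, and hence on all of $T_x$.

Suppose $A_t(w)=0$ for a nonzero $w\in T_x\cap H^0$. By (1) applied to $B_t$, some $f=w-cx$ is a nonzero null vector of $B_t$. Then $t>0$, and by (a), $A_tf$ is a nonzero multiple of $h$. But $A_tw$ and $A_tx$ both vanish on $T_x$, so $h$ does too. This is a contradiction. ∎

### 5.4 Proof of Proposition 2: the nondegenerate points

By Lemma 3(d), we may work near a fixed $(x_0,t_0)\in\operatorname{cl}\Omega$ and $y_0\in\operatorname{cl}Y$. Put $\ell_0:=-A_{t_0}x_0$.

*Case 1: $\ell_0^Ty_0>0$.* Apply Lemma 3(b).

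*Case 2: $\ell_0^Ty_0=0$ and $y_0\ne x_0$.* The KKT conditions at $y_0$ give $\ell_0=-cA_{t'}y_0+\nu h$ with $c,\nu\ge0$ and $\nu\,h^Ty_0=0$.

Suppose $\nu=0$. Then $c>0$, and $A_{t'}(x_0,y_0)=A_{t_0}(x_0,y_0)=0$. If $t'\ne t_0$ or $t_0=0$, it follows that $A_0(x_0,y_0)=0$, so $\pi x_0=\pi y_0$ by (1). If $t'=t_0>0$, then $x_0=cy_0$ by Lemma 7(a). Either way $x_0=y_0$, a contradiction. Hence $\nu>0$ and $y_0\in H^0$.

Near $y_0$, the function $h^Ty$ is a coordinate on $Z\cap\{y:e^Ty=1\}$. Setting it to zero lets us write $y=y'+(h^Ty)\,w(y)$. Here $y'\in Z\cap\mathcal K_0$, the map $w$ is continuous, $w(y_0)\in T_{y_0}$, and $h^Tw(y_0)=1$. For $\ell=-A_tx$ we get
$$\ell^Ty=\ell^Ty'+(h^Ty)\,\ell^Tw(y).$$
The first term is factorable by Lemma 3(a), since the restriction of $\ell$ to $H^0$ lies in $\mathcal K_0^*+\mathcal K_1^*$. The second is factorable by Lemma 3(b), since $\ell_0^Tw(y_0)=\nu>0$.

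*Case 3: $y_0=x_0$, and $A_{t_0}$ is positive definite on $T_{x_0}$.* Apply Lemma 3(c) to $-A_t(x,y)=\frac12A_t(y-x)$.

### 5.5 Proof of Proposition 2: the degenerate points

In the remaining case, $y_0=x_0$ and $A_{t_0}$ is not positive definite on $T:=T_{x_0}$. By Lemma 7, $x_0\in H^0$, and some $p_0\in T$ has $h^Tp_0=1$ and $A_{t_0}(p_0,\cdot)=0$ on $T$. Write $E:=A_1-A_0$.

If $t_0=0$, then $p_0=d$. If $t_0>0$, then $p_0\ne d$ because $A_{t_0}(d)<0$, and so $A_0(p_0)>0$. In both cases
$$\kappa:=-\tfrac12E(p_0)>0.$$
The vector $A_{t_0}p_0$ is a combination of $A_{t_0}x_0$, $Ex_0$ and $e$. Pairing with $x_0$ shows that $e$ does not occur. After subtracting a multiple of $x_0$ from $p_0$, we therefore have $A_{t_0}p_0=\sigma_0Ex_0$. If $t_0=0$, we keep $p_0=d$ and have $\sigma_0=0$. If $t_0>0$, then $\sigma_0\ne0$ by Lemma 7(a).

**Step 1: a parametrization.** We join each point of $Z$ near $x_0$ to a point $\theta$ at infinity along a line contained in a quadric of the pencil. Consider tuples $v=(\theta,r,p,a,\sigma)$ with $\theta\in Z\cap H^0$, $e^T\theta=1$, $h^Tp=1$, and
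$$A_a(p,z)=\sigma E(\theta,z)\quad\text{for all }z\in H^0,\tag{6}$$
$$A_a(p)=0,\tag{7}$$
$$2E(\theta,p)+rE(p)=0.\tag{8}$$
One solution is $v_0=(x_0,0,p_0,t_0,\sigma_0)$. Linearizing (8) and (7) at $v_0$ with $\dot\theta=0$ gives
$$E(x_0,\dot p)=\kappa\dot r,\qquad \dot a=\sigma_0\dot r.\tag{9}$$

Suppose also $\dot r=0$. Then the linearization of (6) reads $A_{t_0}(\dot p,z)=\dot\sigma E(x_0,z)$ for $z\in H^0$. Taking $z=x_0$ and $z=\dot p$ shows that $\dot p\in\mathbb Rx_0+(T\cap H^0)$ and $A_{t_0}(\dot p)=0$. By Lemma 7(c), $\dot p\in\mathbb Rx_0$. Condition 3(i) then forces $\dot p=0$ and $\dot\sigma=0$.

The system (6)–(8) has $n+1$ equations in the $n+1$ free coordinates of $(p,a,\sigma)$. By the implicit function theorem, its solutions near $v_0$ form a manifold $\mathcal V$ with coordinates $(\theta,r)$.

For $v\in\mathcal V$, put $x:=\theta+rp$. By (6)–(8), $A_a(x)=E(x)=0$, so $x\in Z$. The map $v\mapsto x/(e^Tx)$ has bijective derivative onto $T$ at $v_0$. So, up to positive scaling, each point of $Y$ near $x_0$ arises from a unique $v$ near $v_0$, with $r>0$. Positive scaling does not affect factorability.

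Let $(x,t)\in\Omega$ be near $(x_0,t_0)$. Since $\theta\in\hat S$ and $A_a(x,\theta)=0$,
$$0\le-A_t(x,\theta)=(a-t)E(x,\theta)=-\tfrac12(a-t)\,r^2E(p).$$
Hence $0<t\le a$, and $-A_tx$ is a convex combination of $-A_0x$ and $-A_ax$. Lemma 3(a) handles $-A_0(x,y)$. It remains to factor
$$k:=-A_a(x,\tilde x),$$
where $x$ and $\tilde x$ are multiples of points of $Y$ that arise from $v$ and $\tilde v$ in $\mathcal V$.

**Step 2: an identity.** Write $\delta\theta:=\tilde\theta-\theta$, and similarly for the other variables. We claim that
$$k=k_0+\tilde r\,k',\qquad k_0:=\tfrac12A_{a+r\sigma}(\delta\theta),\qquad k':=\tfrac12\tilde\sigma E(\delta\theta)+\delta a\,E(x,\delta p)+\tfrac r2A_{\tilde a}(\delta p).\tag{10}$$
First, (6) gives $-A_a(x,\tilde\theta)=-A_{a+r\sigma}(\theta,\tilde\theta)=k_0$. Next, (6) for $\tilde v$ gives
$$-A_a(x,\tilde p)=-\tilde\sigma E(\theta,\tilde\theta)-rA_{\tilde a}(p,\tilde p)+\delta a\,E(x,\tilde p).$$
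By (7), $-2A_{\tilde a}(p,\tilde p)=A_{\tilde a}(\delta p)-\delta a\,E(p)$. By (8), $E(x,p)=\frac r2E(p)$. Substituting these gives $-A_a(x,\tilde p)=k'$, which proves (10).

By Lemmas 3(c) and 7(c), $k_0$ is factorable near $(v_0,v_0)$. On the tangent space of $\mathcal V$ at $v_0$, the form $k_0$ is positive semidefinite. Its null space is spanned by the vector $\dot v$ with $\dot\theta=0$ and $\dot r=1$. Lemma 3(c) therefore yields the following rule.

> (∗) Let $q$ be a quadratic form in $\delta v$ with admissible coefficients. If its value at $(v_0,v_0)$ is positive on $\dot v$, then $q+\Lambda k_0$ is factorable near $(v_0,v_0)$ for every large constant $\Lambda$.

**Step 3: the case $t_0>0$.** By (9), $k'$ takes the value $\sigma_0\kappa$ on $\dot v$. For $v=v_0$ and $\tilde\theta=x_0$, identity (10) gives
$$\ell_0^T\tilde x=\sigma_0\kappa\,\tilde r^3+O(\tilde r^4).$$
This is nonnegative for small $\tilde r>0$, and $\sigma_0\neq0$, so $\sigma_0>0$. By (∗) and Lemma 3(b),
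$$k=(1-\Lambda\tilde r)\,k_0+\tilde r\,(k'+\Lambda k_0)$$
is factorable near $(v_0,v_0)$.

**Step 4: the case $t_0=0$.** Now $k'$ vanishes on $\dot v$, so we split it further. Put $\xi:=p-d\in H^0$. By (6) and (7),
$$0=\sigma E(\theta,\xi)+aE(p,d).$$
So $a=\sigma\alpha$, where $\alpha:=-E(\theta,\xi)/E(p,d)$ vanishes at $v_0$. Since $B_a$ is nonsingular near $a=0$, we may define $\zeta\in H^0$ by $A_a(\zeta,z)=E(\theta-\alpha d,z)$ for all $z\in H^0$. Then (6) gives
$$\xi=\sigma\zeta,\qquad a=\sigma^2\rho,\qquad\text{where }\rho:=-E(\theta,\zeta)/E(p,d).$$

At $v_0$ we have $A_0(\zeta_0,x_0)=0$, and $\zeta_0\notin\mathbb Rx_0$ by Condition 3(i). By (1),
$$\eta:=E(x_0,\zeta_0)=A_0(\zeta_0)>0,$$
and hence $\rho_0>0$. Moreover,
$$A_1(\pi x)=E(\theta+r\sigma\zeta)=r\sigma\big(2E(\theta,\zeta)+r\sigma E(\zeta)\big).$$
So points of $Y$ near $x_0$ have $\sigma>0$.

Since $\delta a=\rho(\sigma+\tilde\sigma)\,\delta\sigma+\tilde\sigma^2\,\delta\rho$, we have $k'=\sigma k_1+\tilde\sigma k_2+rk_3$, where
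$$k_1:=\rho\,\delta\sigma\,E(x,\delta p),\qquad k_2:=\tfrac12E(\delta\theta)+(\rho\,\delta\sigma+\tilde\sigma\,\delta\rho)E(x,\delta p),\qquad k_3:=\tfrac12A_{\tilde a}(\delta p).$$
The function $\rho$ is rational in $v$ and regular at $v_0$, so $\delta\rho$ is a linear form in $\delta v$ with admissible coefficients.

On $\dot v$ we have $\dot p=\dot\sigma\zeta_0$, and (9) gives $\dot\sigma=\kappa/\eta>0$. Thus $k_1$ and $k_2$ take the value $\rho_0\dot\sigma\kappa>0$ on $\dot v$, and $k_3$ takes the value $\frac12\dot\sigma^2\eta>0$. By (∗) and Lemma 3(b),
$$k=\big(1-\Lambda\tilde r(\sigma+\tilde\sigma+r)\big)k_0+\tilde r\sigma\,(k_1+\Lambda k_0)+\tilde r\tilde\sigma\,(k_2+\Lambda k_0)+\tilde rr\,(k_3+\Lambda k_0)$$
is factorable near $(v_0,v_0)$. This proves Proposition 2, and with it Theorem 2. ∎

## 6 Conclusion

The hull of a conic section and a nonconvex quadratic need not be given by aggregated cuts. Whenever the set is the closure of its strictly feasible points, the hull is given by one semidefinite relaxation, normalized on each member of a one-parameter family of hyperplanes. In general position it also has a finite SOC lift.

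Three questions remain. First, can Condition 3 be dropped from Theorem 2? We know of no counterexample, but without it the parametrization in Section 5.5 can become singular, and our proof does not apply. Second, our lift comes from a compactness argument, which gives no bound on its size; a bound depending only on $n$ would be valuable. Third, one may ask whether Theorem 2 survives the addition of arbitrary linear inequalities, as the result of [10] does for a single quadratic.
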